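\documentclass{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[medium]{titlesec}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\KN}{\mathbin{\ooalign{$\bigcirc$\cr\hidewidth$\wedge$\hidewidth\cr}}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\newtheorem{lm}{Lemma}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cor}[lm]{Corollary}

\title{Where conformal geodesics spiral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kami\'nski constructed a three-dimensional metric with a spiraling conformal geodesic. He asked whether spirals are generic, and whether some conformal invariant excludes them. We answer both questions in dimension $3$. A conformal geodesic can spiral to a point only if the Cotton--York tensor satisfies $\det Y=0$ and $Y\grad\det Y=0$ there, and these conditions are sufficient when $\grad\det Y\neq0$. Neither the presence nor the absence of spirals is generic. In every dimension $n\geq3$, metrics with spirals that survive perturbations are $C^2$-dense. The conformal geodesics spiraling to a given point have measure zero if $n\leq4$, while for every $n\geq5$ they can fill an open set.
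\end{abstract}

\section{Introduction}

A conformal structure singles out a family of curves, the conformal geodesics, which in flat space are the circles and the straight lines \cite{BE}. In general relativity they are used to build coordinates that extend to conformal infinity \cite{FS}, so it matters how they can degenerate.

Friedrich and Tod asked whether a conformal geodesic of infinite length can converge to a point \cite{Tod}. Such spirals do not occur for Riemannian Einstein metrics or for several symmetric metrics \cite{Tod,DT}. A general proof of their absence was proposed in \cite{CDT} and withdrawn in \cite{CDTe}, after Kami\'nski \cite{Kam} found a smooth counterexample on $\mathbb R^3$. He also reports an observation of Tod and Dunajski that similar constructions give real analytic examples in all dimensions. His method is to choose the curve first and then fit a metric to it. It does not tell us whether a given metric has a spiral, or whether a spiral survives a change of the metric. Accordingly, \cite{Kam} ends by asking whether spirals are generic, whether the non-vanishing of a conformal invariant rules out spirals to a given point, and what happens in other signatures.

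In this paper we answer the first two questions in dimension $3$. Let $Y$ be the Cotton--York tensor. We show that the limit point of any spiral satisfies
\begin{equation}\label{eq:crit}
\det Y=0,\qquad Y\grad\det Y=0 .
\end{equation}
Conversely, every solution of \eqref{eq:crit} with $\grad\det Y\neq0$ is the limit of a spiral (Proposition \ref{pr:three}). For a generic metric on a closed $3$-manifold this identifies all limit points of spirals, and there are finitely many of them. Every closed orientable $3$-manifold carries a non-empty open set of metrics with spirals and a non-empty open set of metrics without them (Corollary \ref{cor:generic}).

We also treat higher dimensions. For each $n\geq3$, a $C^2$-small change of any metric creates a spiral at a prescribed point, and this spiral survives further perturbations (Corollary \ref{cor:generic} and Proposition \ref{pr:dense}). Such stable spirals exist in Lorentzian signature as well (Corollary \ref{cor:lor}). Finally, we ask how many conformal geodesics of one metric can spiral to one point. Here there is a sharp threshold. For $n\leq4$ they always have measure zero. For every $n\geq5$ they can fill an open set, again in a stable way (Propositions \ref{pr:null} and \ref{pr:attract}).

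Let us explain the idea. Near its limit point a spiral looks like a small circle whose centre, plane and radius change slowly. A charged particle in a strong magnetic field behaves similarly, and we borrow the averaging method of that subject \cite{Kru} to compute the slow motion (Section \ref{sec:circles}). A spiral should appear when the centre and the plane are at rest while the radius shrinks. We prove this with Wa\.zewski's retraction argument \cite{Waz} (Section \ref{sec:rest}). What remains is mostly linear algebra on Taylor coefficients of the metric. The invariant $\det Y$ has appeared before in a different problem, as an obstruction to limiting Carleman weights \cite{AFGR}.

\section{Spiral points}

Except in Corollary \ref{cor:lor}, $(M,g)$ is a smooth Riemannian manifold of dimension $n\geq3$. We identify symmetric tensors with endomorphisms. The curvature $R(v,v')=[\nabla_v,\nabla_{v'}]-\nabla_{[v,v']}$ splits into its Weyl and Schouten parts as $R=W+L\KN g$, where
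\[
(S\KN T)(v,v')z=S(v',z)Tv-S(v,z)Tv'+T(v',z)Sv-T(v,z)Sv'.
\]
We use the following notions.
\begin{enumerate}
\item A \emph{conformal geodesic} is a curve $\gamma(s)$ with unit velocity $u$ and acceleration $a=\nabla_uu$ such that
\begin{equation}\label{eq:cg}
\nabla_ua=-\left(|a|^2+L(u,u)\right)u+Lu .
\end{equation}
Up to parametrization these curves are conformally invariant \cite{BE}. We write $\kappa=|a|$.
\item A \emph{spiral} to $p$ is a conformal geodesic with $\gamma(s)\to p$ as $s\to\infty$. We then call $p$ a \emph{spiral point}. It is \emph{attracting} if the initial data $(x,u,a)$ of the spirals to $p$ contain a non-empty open set.
\item A spiral point $p$ is \emph{stable} if, for each neighbourhood $U$ of $p$, every smooth metric sufficiently $C^5$-close to $g$ has a spiral point in $U$. \emph{Stably attracting} points are defined in the same way.
\item The Cotton tensor is $C(v,v')=(\nabla_vL)v'-(\nabla_{v'}L)v$. For $n=3$ and a local orientation, the \emph{Cotton--York tensor} is given by $Y(v\times v')=C(v,v')$. It is symmetric, trace-free and divergence-free. A conformal change multiplies it by a positive function, so \eqref{eq:crit} is conformally invariant.
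\end{enumerate}
The notions in item 2 are conformally invariant too. We may therefore assume $L(p)=0$ at a chosen point, by passing to $e^{2f}g$ with $f(p)=0$, $df(p)=0$ and $\nabla^2f(p)=L(p)$. This does not change $g$, $W$ or $C$ at $p$.

\subsection{Small circles}\label{sec:circles}

We begin with two elementary facts. The first is essentially in \cite{Tod}.

\begin{lm}\label{lm:basic}
Along every spiral $\kappa\to\infty$. The flow of \eqref{eq:cg} preserves the product of the Liouville measure in $(x,u)$ and the Lebesgue measure in $a\in u^\perp$.
\end{lm}

\begin{proof}
If $\kappa(s_j)$ were bounded for some $s_j\to\infty$, the data at $s_j$ would subconverge to data at $p$. By continuous dependence, the unit speed curve with these data would stay at $p$, which is absurd.

For $a\neq0$ the generator of the flow is a sum of three fields. These are parallel transport along $u$, rotation of the pair $(u,a/\kappa)$ with speed $\kappa$, and translation of $a$ by $Lu-L(u,u)u$. Each of them preserves the measure.
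\end{proof}

Put $\rho=1/\kappa$. The data with $a\ne0$ form $\mathcal S\times(0,\infty)$, where $\mathcal S$ is the bundle of orthonormal pairs $(u,a/\kappa)$ and the second coordinate is $\rho$. The space $\mathcal S$ is a circle bundle over the bundle $G$ of oriented planes $\Pi\subset T_xM$. We call the coordinate on the circle the \emph{phase}.

Let $e_1,e_2$ be an oriented orthonormal basis of $\Pi$. The index $i$ takes the values $1,2$, and $\parallel$, $\perp$ denote the projections to $\Pi$, $\Pi^\perp$. A variation of $\Pi$ is a pair $(y_1,y_2)$ of vectors in $\Pi^\perp$, namely the normal parts of the variations of $e_1,e_2$. We write $W_{12}=W(e_1,e_2)$ and $c=C(e_1,e_2)$. In expressions such as $\nabla_ic$, the derivative acts on the curvature tensor only.

\begin{lm}\label{lm:avg}
Fix $m\geq1$ and a compact subset of $G$. For small $\rho$ there is a change of variables, smooth up to $\rho=0$ and moving the point of $\mathcal S$ and $\log\rho$ by $O(\rho)$, after which \eqref{eq:cg} gives
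\begin{equation}\label{eq:slow}
\dot x=V+O(\ep),\qquad \nabla_\sigma\Pi=\ep^{-1}\Xi+Z+O(\ep),\qquad \dot\rho/\rho=D+O(\ep).
\end{equation}
Here $\ep=\rho^2$, and the dot refers to a time $\sigma$ with $d\sigma=\rho^3(1+O(\rho))\,ds$. Up to $\ep^m$ times smooth terms, the right-hand sides are Laurent polynomials in $\ep$ with coefficients on $G$. We have
\begin{equation}\label{eq:V}
\Xi_i=-\tfrac12(W_{12}e_i)^\perp,\qquad 8V=\sum_i\nabla_iW_{12}e_i+3c^\perp-2c^\parallel .
\end{equation}
The coefficients $Z$ and $D$ do not depend on $m$. Each is the sum of a term linear in $\nabla^2R$ and a term quadratic in $R$. At points where $L=0$,
\begin{equation}\label{eq:D}
8D=\sum_i e_i\cdot\nabla_ic,\qquad\text{and, if }n=3,\quad 8Z_i=-(\nabla_ic)^\perp .
\end{equation}
\end{lm}

\begin{proof}
For the moment let $e_1=\rho u$ and $e_2=\rho^2a$, both of length $\rho$. In the time $d\theta=\kappa\,ds$, equation \eqref{eq:cg} reads
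\[
\frac{dx}{d\theta}=e_1,\qquad \nabla_\theta e_1=e_2-L_{12}e_1,\qquad \nabla_\theta e_2=-e_1-L_{12}e_2+\rho^2(Le_1)^\perp .
\]
Its generator is $X=J+P_1+B$. Here $J$ rotates the phase, $P_i$ is parallel transport along $e_i$, and $B$ collects the terms with $L$. The field $B$ is vertical, meaning that it does not move $x$. We have $[J,P_1]=P_2$ and $[J,P_2]=-P_1$. The field $\Omega=[P_1,P_2]$ is vertical, commutes with $J$, and varies $e_i$ by $-R(e_1,e_2)e_i$.

Say that a field has degree $l$ if it equals $\rho^l(X'+f\rho\partial_\rho)$, with $X'$ and $f$ defined on $\mathcal S$. Degrees add under brackets, and $J,P_i,B$ have degrees $0,1,2$. If $\Gamma$ has positive degree, its time-one flow is a change of variables of the allowed kind. By Taylor's formula it pulls $X$ back to $\sum_j\mathrm{ad}_\Gamma^jX/j!$, to any order in $\rho$. The choice $\Gamma=-P_2$ gives
\begin{equation}\label{eq:step}
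J+\left(\tfrac12\Omega+B\right)-\left[P_2,\tfrac13\Omega+B\right]+[P_2,[P_2,U]]+\dots,\qquad U=\tfrac18\Omega+\tfrac12B .
\end{equation}
Let $\langle\cdot\rangle$ denote the average over the flow of $J$. For $l=2,3,\dots,2m+3$ in turn, we replace the term $X_l$ of degree $l$ by its average, using a field $\Gamma_l$ of degree $l$ and zero average with $[J,\Gamma_l]=X_l-\langle X_l\rangle$. Rotation by $\pi$ multiplies all terms of degree $l$ by $(-1)^l$, so the odd averages vanish. The field $\Gamma_2$ is vertical and linear in $L$, and \eqref{eq:step} has no term of degree $1$. Hence the final term of degree $2$ is $\frac12\Omega+\langle B\rangle$. The final term of degree $4$ is $\langle[P_2,[P_2,U]]\rangle$ plus a vertical field bilinear in $L$ and $R$. We set $d\sigma=\rho^4d\theta$, with the new variable $\rho$.

It remains to evaluate these terms, and by homogeneity we take $\rho=1$. We have
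\[
R(e_1,e_2)e_1=W_{12}e_1-(L_{11}+L_{22})e_2-(Le_2)^\perp,\qquad
R(e_1,e_2)e_2=W_{12}e_2+(L_{11}+L_{22})e_1+(Le_1)^\perp .
\]
The field $\langle B\rangle$ preserves $\rho$ and varies $\Pi$ by $\frac12(-(Le_2)^\perp,(Le_1)^\perp)$. So the term of degree $2$ fixes $x$ and $\rho$ and varies $\Pi$ by $\Xi$.

The field $U$ varies $e_i$ by $U_i$, where
\begin{align*}
8U_1&=-W_{12}e_1+(L_{11}+L_{22})e_2-4L_{12}e_1+(Le_2)^\perp,\\
8U_2&=-W_{12}e_2-(L_{11}+L_{22})e_1-4L_{12}e_2+3(Le_1)^\perp .
\end{align*}
The bracket $[P_2,U]$ moves $x$ by $-U_2$ and varies $e_i$ by $\nabla_2U_i$. Hence $[P_2,[P_2,U]]$ moves $x$ by $-2\nabla_2U_2$ and varies $e_i$ by $\nabla^2_{22}U_i+R(e_2,U_2)e_i$. To average, we rotate $e_1,e_2$ and use $\langle\cos^2\rangle=\frac12$, $\langle\cos^4\rangle=\frac38$ and $\langle\cos^2\sin^2\rangle=\frac18$. This gives
\[
\langle\nabla_2W_{12}e_2\rangle=\tfrac12\sum_i\nabla_iW_{12}e_i,\qquad
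\langle\nabla_2Le_1\rangle=-\tfrac12c,\qquad
\langle\nabla_2(L_{11}+L_{22})e_1+4\nabla_2L_{12}e_2\rangle=-c^\parallel .
\]
For example, the first component of the last average is $\frac12\nabla_2(L_{11}+L_{22})-\nabla_1L_{12}-\frac12\nabla_2(L_{22}-L_{11})$. The formula for $V=-2\langle\nabla_2U_2\rangle$ follows.

Where $L=0$, the bilinear terms vanish and second derivatives of $L$ commute. The term $R(e_2,U_2)$ does not change lengths, so
\[
D=-\tfrac12\langle\nabla^2_{22}L_{12}\rangle=\tfrac18\left((\nabla^2_{11}-\nabla^2_{22})L_{12}+\nabla^2_{12}(L_{22}-L_{11})\right)=\tfrac18\sum_ie_i\cdot\nabla_ic .
\]
If moreover $n=3$, then $R=0$ at the point and $W$ vanishes identically. Thus
\[
8(Z_1\wedge e_2+e_1\wedge Z_2)=\left\langle3e_1\wedge(\nabla^2_{22}Le_1)^\perp-e_2\wedge(\nabla^2_{22}Le_2)^\perp\right\rangle .
\]
The same averages give $8Z_2=(\nabla^2_{22}Le_1-\nabla^2_{12}Le_2)^\perp=-(\nabla_2c)^\perp$. Rotating the basis gives $Z_1$.
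\end{proof}

Let $w(x,\Pi)=e_1\cdot W_{12}e_2$ be the sectional curvature of the Weyl tensor. Varying the plane, we find
\begin{equation}\label{eq:ham}
(\Xi_1,\Xi_2)=\tfrac14\left(\partial_{y_2}w,\,-\partial_{y_1}w\right).
\end{equation}
So on each fibre of $G$, with its standard symplectic form, $\Xi$ is the Hamiltonian field of $w/4$.

\subsection{Rest points}\label{sec:rest}

For $n=3$ we have $\Xi=0$. In this case we call $(p,\Pi_0)\in G$ a \emph{rest point} if $V=Z=0$ there, and we call every rest point \emph{simple}. For $n\geq4$, a rest point is a point where $V=\Xi=0$ and the linearization $H$ of $\Xi$ along the fibre is invertible. It is \emph{simple} if the eigenvalues of $H$ are distinct.

Consider a rest point with $n\geq4$. The plane $\Pi_0$ extends to a smooth family $\Pi(x)$ of zeros of $\Xi$. Take a bundle chart $(x,y)$ of $G$ with $p=0$, and translate $y$ so that $\Pi(x)$ is $y=0$. Then $\dot y=\ep^{-1}\Xi+\tilde Z+O(\ep)$, where $\tilde Z-Z$ is linear in $V$. Put $H(x)=\partial_y\Xi(x,0)$, $b_1(x)=-H(x)^{-1}\tilde Z(x,0)$, and
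\[
A=\partial_xV(0,0),\qquad K=\partial_y\tilde Z(0,0)+\partial_y^2\Xi(0,0)\left(b_1(0),\cdot\right).
\]
If $A$ is invertible, the rest point \emph{persists}. That is, by the implicit function theorem every $C^5$-close metric has a nearby rest point, with nearby $A$, $H$, $K$, $D$ and Hessian of $w$.

Now substitute $y=\eta+\sum_{l=1}^m\ep^lb_l(x)$. At $\eta=0$, the coefficient of $\ep^{l-1}$ in $\dot\eta$ is $H(x)b_l$ plus an expression in $b_1,\dots,b_{l-1}$ and their derivatives. We choose the $b_l$ so that these coefficients vanish. Up to $O(\ep^m)$, the difference $\dot\eta-\ep^{-1}\Xi(x,\eta)$ is a smooth function of $(x,\eta,\ep)$ whose $\eta$-derivative at the origin is $K$. Therefore
\begin{equation}\label{eq:eta}
\begin{aligned}
\dot x&=Ax+O\left(|x|^2+|\eta|+\ep\right),\\
\dot\eta&=\ep^{-1}\Xi(x,\eta)+K\eta+O\left(|\eta|(|x|+|\eta|+\ep)+\ep^m\right).
\end{aligned}
\end{equation}
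The matrix $K$ does not depend on $m$.

\begin{lm}\label{lm:exist}
If $(p,\Pi_0)$ is a simple rest point with $D<0$, then there is a spiral to $p$ with $\kappa^3/s\to-3D$.
\end{lm}

\begin{proof}
Let $n\geq4$ and $\mu=-2D(p,\Pi_0)>0$. Let $\omega_j(x)$ be the eigenvalues of $H(x)$, and let $\eta_j$ be the components of $\eta$ in a smooth eigenbasis closed under complex conjugation. A simple imaginary eigenvalue of a Hamiltonian matrix cannot leave the imaginary axis. So near $p$ each $\re\omega_j$ is positive, negative or identically zero.

Choose $r\in(0,1)$ so that $A+r\mu$ has no eigenvalue on the imaginary axis. Choose $m\geq3$ so that $(m-1)\mu$ exceeds the norm of $K$ with respect to $\max_j|\eta_j|$. Put $\xi=\ep^{-r}x$ and $\zeta_j=\ep^{1-m}\eta_j$. As $\ep\to0$, uniformly in the phase and for bounded $(\xi,\zeta)$, equations \eqref{eq:slow} and \eqref{eq:eta} give $\dot\ep=-(\mu+o(1))\ep$ and
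\[
\dot\xi=(A+r\mu)\xi+o(1),\qquad
\dot\zeta_j=\left(\ep^{-1}\omega_j(x)+(m-1)\mu\right)\zeta_j+(K\zeta)_j+o(1).
\]
Split $\xi$ into its unstable and stable parts $\xi_\pm$, with norms that strictly increase and decrease, respectively, under the linear flow. Consider the box $|\xi_\pm|\leq1$, $|\zeta_j|\leq1$ for $\ep\leq\ep_0$, with $\ep_0$ small. The field points strictly outwards on the face $|\xi_+|=1$ and on the faces $|\zeta_j|=1$ with $\re\omega_j\geq0$. It points strictly inwards on the other faces. Write the box accordingly as a product $\mathcal B_+\times\mathcal B_-$ of convex sets.

Start solutions in $\mathcal B_+\times\{0\}$, with $\ep=\ep_0$ and a fixed phase. If all of them left the box, the $\mathcal B_+$-component of the exit point would define a continuous retraction of $\mathcal B_+$ onto its boundary. This is impossible, so some solution stays in the box for all $\sigma\geq0$. Along it $\ep\to0$ and $x\to0$. Since $ds=\rho^{-3}(1+o(1))d\sigma$, we get $s\to\infty$ and $d\rho^{-3}/ds\to-3D$. Finally, $\gamma(s)$ is within $O(\rho)$ of $x$, and $\kappa\rho\to1$.

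For $n=3$ the same proof applies without $\zeta$. Here $x$ is replaced by coordinates on $G$, and $A$ by the linearization of $(V,Z)$.
\end{proof}

\subsection{Plane waves}

To create rest points we modify the Taylor series of the metric. Use coordinates in which $g=g_0+O(|x|^2)$, with $g_0$ Euclidean and coordinate basis $e_1,\dots,e_n$. A \emph{wave} of degree $m\geq3$ is a term
\[
-\tfrac{2}{m!}(k\cdot x)^m\,T,\qquad T\text{ constant and symmetric},\quad \tr T=0,\quad Tk=0 .
\]
Put $\nu=k\cdot k/(n-2)$. Given a plane $\Pi$, let $q=k^\parallel$, let $\tau$ be the trace of $T$ on $\Pi$, and let $z\mapsto z^*$ be the positive quarter turn of $\Pi$.

\begin{lm}\label{lm:wave}
Adding a wave to $g$ leaves $\nabla^jR(0)$ unchanged for $j<m-2$. If $m=3$, it also leaves $\nabla^2R(0)$ unchanged. It adds $k^{\otimes(m-2)}\otimes\nu T$ to $\nabla^{m-2}L(0)$, and $k^{\otimes(m-2)}\otimes W^T$ to $\nabla^{m-2}W(0)$, where
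\begin{equation}\label{eq:WT}
W^T_{12}z=T(z,q^*)k-(q\cdot z)Tq^*+\nu\left((Tz^*)^\perp+\tau z^*\right),\qquad z\in\Pi .
\end{equation}
A cubic wave adds to $8V$ at the origin the vector
\begin{equation}\label{eq:v}
v=T(q,q^*)k-|q|^2Tq^*+\nu\left(4(Tq^*)^\perp-2(Tq^*)^\parallel+\tau q^*\right).
\end{equation}
At a rest point over the origin with $n\geq4$, a quartic wave adds $v\otimes k$ to $8A$ and $\nu T(q,q^*)$ to $8D$.
\end{lm}

\begin{proof}
The tensor $\nabla^jR(0)$ is its linearization at $g_0$ plus products of lower derivatives of $g$, of total order $j+2$. The first derivatives of $g$ vanish at the origin. This gives the first two claims.

The linearized curvature of the wave is $\psi\,(k\otimes k)\KN T$, with $\psi=(k\cdot x)^{m-2}/(m-2)!$. Its Ricci tensor is $\psi|k|^2T$. So its Schouten tensor is $\psi\nu T$, and $W^T=(k\otimes k-\nu g_0)\KN T$, which gives \eqref{eq:WT}. A cubic wave changes $c$ by $\nu Tq^*$, and \eqref{eq:V} then gives \eqref{eq:v}.

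In the chart of $G$ induced by the coordinates, before the translation of $y$, we have
\begin{equation}\label{eq:A}
A=\partial_xV-\partial_yV\,H^{-1}\partial_x\Xi .
\end{equation}
A quartic wave changes only the first term, by $\frac18v\otimes k$. Its effect on $D$ is read off from \eqref{eq:D}.
\end{proof}

If we multiply a wave by a cut-off function $\chi(x/r)$ equal to $1$ near the origin, its $C^2$ norm is $O(r)$. So any finite sum of waves can be added to the germ of $g$ by an arbitrarily $C^2$-small local change.

\subsection{Dimension three}

\begin{prop}\label{pr:three}
Let $n=3$.
\begin{enumerate}
\item At every spiral point, $\det Y=0$ and $Y\grad\det Y=0$.
\item If these equations hold at $p$ and $\grad\det Y(p)\neq0$, then there is a spiral to $p$ with
\[
\lim_{s\to\infty}\frac{\kappa(s)^3}{s}=\frac{3\,|\grad\det Y|}{4\tr Y^2}(p).
\]
\end{enumerate}
\end{prop}

\begin{proof}
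We may assume $L(p)=0$, since the rescaling changes neither side of the last formula. Describe a plane by its normal $N=e_1\times e_2$, so that $c=YN$. As $Y$ is divergence-free, Lemma \ref{lm:avg} gives over $p$
\begin{equation}\label{eq:three}
8V=5Y(N,N)N-2YN,\qquad 8Z_i=-(\nabla_iY)(N,N)\,N,\qquad 8D=-(\nabla_NY)(N,N).
\end{equation}
Since $8V\cdot N=3Y(N,N)$, we have $V=0$ exactly when $YN=0$. If $YN=0$ and $Y(p)\neq0$, the eigenvalues of $Y(p)$ are $\beta,0,-\beta$ with $\beta>0$, and
\begin{equation}\label{eq:ddet}
d\det Y=-\beta^2(\nabla Y)(N,N)\qquad\text{at }p.
\end{equation}

Consider a spiral to $p$. By Lemma \ref{lm:basic}, $\rho\to0$. Since $\dot\rho/\rho$ is bounded, $\sigma\to\infty$. The curve $(x,\Pi)(\sigma)$ has velocity $(V,Z)+o(1)$. Its set $\Lambda$ of limit points is non-empty and connected. By the Arzel\`a--Ascoli theorem applied to time translates, $\Lambda$ is invariant under the flow of $(V,Z)$. It lies over $p$, so $V=0$ on $\Lambda$. Hence $\det Y(p)=0$.

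If $Y(p)=0$, part 1 is proved. Otherwise $\ker Y(p)$ contains only two unit vectors, so $\Lambda$ is a single point $N$. By invariance $Z=0$ there. Then \eqref{eq:three} and \eqref{eq:ddet} show that $\grad\det Y$ is a multiple of $N$, which proves part 1.

In part 2 we have $Y(p)\neq0$, and $N=-\grad\det Y/|\grad\det Y|$ spans its kernel. By \eqref{eq:three} and \eqref{eq:ddet} this is a rest point, with $8D=-|\grad\det Y|/\beta^2$. We apply Lemma \ref{lm:exist} and use $\tr Y^2=2\beta^2$.
\end{proof}

Some non-degeneracy assumption in part 2 is unavoidable. The metric of \cite{Kam} has the same Taylor series at its spiral point as the flat metric. So no condition on derivatives at $p$ characterizes the spiral points of all smooth metrics.

\begin{cor}\label{cor:generic}
Let $n=3$.
\begin{enumerate}
\item Any point $p$ becomes a stable spiral point after an arbitrarily $C^2$-small change of $g$ near $p$.
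\item If $M$ is closed, there is a $C^\infty$-open and dense set of metrics whose spiral points are exactly the solutions of \eqref{eq:crit}. On this set their number is finite and locally constant.
\item If $M$ is closed and orientable, there is a non-empty $C^3$-open set of metrics without spirals. In particular, $C^2$ cannot be replaced by $C^3$ in part 1.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lm:wave}, a wave of degree $l+3$ adds $k^{\otimes l}\otimes T'$ to $\nabla^lY(0)$, where $T'z=|k|^2T(z\times k)$. For $k\ne0$, the tensor $T'$ is an arbitrary trace-free symmetric tensor annihilating $k$. So cubic waves change $Y(0)$ arbitrarily. Given a unit vector $N$, we can arrange $T'(N,N)\neq0$ whenever $k$ is not parallel to $N$. So waves of degree $l+3$ can add any symmetric $l$-form to $(\nabla^lY)(N,N)$ at the origin, without changing lower derivatives.

Near points where $Y$ has rank $2$, let $\ell$ be its middle eigenvalue and $N$ a corresponding unit eigenvector. Then $d\ell=(\nabla Y)(N,N)$. Condition \eqref{eq:crit} says that the section $\Phi=(\ell,d\ell|_{N^\perp})$ of a bundle of rank $3$ vanishes.

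For part 1, use cubic waves to give $Y(p)$ rank $2$, and quartic waves to get $\grad\ell(p)=N$. Then use quintic waves to add $tg$ to $\nabla^2\ell(p)$. For large $t$, the point $p$ is a non-degenerate zero of $\Phi$. Such a zero persists under $C^5$-small changes of the metric, and Proposition \ref{pr:three} applies to it.

For part 2, consider in the bundle of $4$-jets of metrics the sets
\[
\{Y=0\},\qquad\{\operatorname{rank}Y=2,\ d\ell=0\},\qquad\{\operatorname{rank}Y=2,\ \Phi=0\}.
\]
By the first paragraph they are submanifolds of codimensions $5$, $4$ and $3$. By Thom's transversality theorem, a dense set of metrics avoids the first two and is transverse to the third. This set is open, because the union of the first two and the union of all three are closed. For these metrics $0$ is a regular value of $\det Y$. So the spiral points are the solutions of \eqref{eq:crit}, and these form a compact set of non-degenerate zeros of $\Phi$.

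For part 3 it suffices to find a metric with $\det Y\neq0$ everywhere. By Martinet's theorem \cite{Mar}, every closed orientable $3$-manifold has a contact form $\alpha$. Let $E_3$ be its Reeb field. Choose a metric $h$ on $\ker\alpha$ with area form $d\alpha$, extend it by $h(E_3,\cdot)=0$, and put $g_t=t^2h+t^4\alpha^2$. A local oriented orthonormal frame $E_1,E_2$ of $h$ gives the $g_t$-orthonormal frame $f_1=E_1/t$, $f_2=E_2/t$, $f_3=E_3/t^2$. As $t\to\infty$, its structure functions converge with all derivatives to those of the Heisenberg algebra, $[f_1,f_2]=-f_3$ and $[f_3,f_i]=0$. The components of $Y$ are universal polynomials in the structure functions and their frame derivatives, so they converge uniformly.

On the Heisenberg group, $L=f_3\otimes f_3-\frac38g$, $\nabla_1f_3=\frac12f_2$, $\nabla_2f_3=-\frac12f_1$ and $\nabla_3f_3=0$. This gives $Y=\operatorname{diag}(-\frac12,-\frac12,1)$. Hence $\det Y\neq0$ on $M$ for large $t$.
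\end{proof}

\subsection{Stable spirals in higher dimensions}

Let $n\geq4$. For $y_1,y_2$ in the span of $e_3,\dots,e_n$, let $\Pi_y$ be spanned by $e_1+y_1$ and $e_2+y_2$. The indices $\alpha,\beta$ run from $3$ to $n$. We write $z\odot z'=z\otimes z'+z'\otimes z$.

We need some explicit Weyl tensors. Take the curvature operator that is diagonal on the coordinate bivectors, with sectional curvatures
\[
w_{\alpha\beta}=t_\alpha+t_\beta,\qquad w_{1\alpha}=w_{2\alpha}=-\tfrac12\sum_{\beta\neq\alpha}w_{\alpha\beta},\qquad w_{12}=-\sum_\alpha w_{1\alpha}.
\]
Its Ricci tensor vanishes, and $w(\Pi_y)=w_{12}+S(y_1,y_1)+S(y_2,y_2)+O(|y|^4)$ with $S=\operatorname{diag}(w_{1\alpha}-w_{12})$. We call this tensor $W_S$. By \eqref{eq:ham}, $\Xi$ vanishes at $\Pi_0$ and
\begin{equation}\label{eq:HS}
H(y_1,y_2)=\tfrac12(Sy_2,-Sy_1).
\end{equation}
For $n\geq5$ the linear map $(t_\alpha)\mapsto S$ is invertible, so $S$ is an arbitrary diagonal matrix. If its entries are positive and distinct, the eigenvalues of $H$ are distinct. For every $n\geq4$, suitable equal $t_\alpha$ give a tensor $W_{\rm Id}$, which does not depend on the basis of $\Pi_0^\perp$.

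For $n=4$, add to $W_{\rm Id}$ the curvature tensor whose sectional curvature on a unit simple bivector $F$ is $F_{12}F_{34}$. It is trace-free, because its non-zero components have four distinct indices. It adds to $H$ the map $(y_1,y_2)\mapsto\frac14(Iy_1,Iy_2)$, where $I$ is the quarter turn of $\Pi_0^\perp$. The eigenvalues become $\pm\frac{\mathrm i}2\pm\frac{\mathrm i}4$.

Thus for every $n\geq4$ there is a Weyl tensor $W'$ for which $\Xi(\Pi_0)=0$ and the eigenvalues of $H$ are distinct and non-zero. Any algebraic curvature tensor can be added to $R(0)$ by a quadratic term in the metric, and this does not change $\nabla R(0)$.

\begin{lm}\label{lm:free}
Let $n\geq4$. Cubic terms can change $V(0,\Pi_0)$ arbitrarily while keeping $C(0)$ fixed. If $(0,\Pi_0)$ is a rest point, quartic terms can give arbitrary values to $D$ and to all off-diagonal entries of $A$. The off-diagonal entries can be changed while keeping $D$ and the diagonal of $A$ fixed.
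\end{lm}

\begin{proof}
We use three kinds of waves. In each case $q=e_1$ and $q^*=e_2$, and $v$ is computed from \eqref{eq:v}:
\[
\begin{array}{lllll}
\text{(a)}&k=e_1+te_4,&T=e_2\odot e_3,&T(q,q^*)=0,&v=(4\nu-1)e_3,\\[2pt]
\text{(b)}&k=e_1+te_3,&T=e_2\otimes e_2-e_4\otimes e_4,&T(q,q^*)=0,&v=-(1+\nu)e_2,\\[2pt]
\text{(c)}&k=e_1+2e_3,&T=e_2\odot(2e_1-e_3),&T(q,q^*)=2.&
\end{array}
\]
We also use their multiples, and the waves obtained by permuting $e_1,e_2$ or permuting $e_3,\dots,e_n$.

Lemma \ref{lm:wave} is linear in the perturbation and polynomial in $t$. So we may take real parts of the cubic waves (a) and (b) with $t=\mathrm i$. Then $\nu=0$, so $C(0)$ is unchanged, and the vectors $v$ span $\mathbb R^n$.

The quartic wave (c) changes $D$. The quartic waves (a) and (b) with real $t$ do not, and their matrices $v\otimes k$ span exactly the matrices with zero diagonal.
\end{proof}

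\begin{prop}\label{pr:dense}
Let $n\geq4$. Any point $p$ becomes a stable spiral point after an arbitrarily $C^2$-small change of $g$ near $p$ which keeps $g(p)$ and $C(p)$ fixed. In particular, a continuous function of the Weyl and Cotton tensors that vanishes at all spiral points of all metrics is identically zero.
\end{prop}

\begin{proof}
Assume $L(p)=0$. Choose normal coordinates in which $\Pi_0$ minimizes $w(p,\cdot)$, so that $\Xi(p,\Pi_0)=0$. By a small quadratic term, replace $W(p)$ by $W(p)+tW'$. The discriminant and the determinant of $H$ are non-zero polynomials in $t$. So for small $t\neq0$ the eigenvalues of $H$ are distinct and non-zero.

By Lemma \ref{lm:free} we can next arrange $V=0$, and then $D<0$. Finally we make $A$ invertible by adding a large multiple of a cyclic permutation matrix. With cut-offs, the total change is as $C^2$-small as we wish. We have obtained a simple rest point with $D<0$ which persists, and Lemma \ref{lm:exist} applies.
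\end{proof}

In indefinite signature, \eqref{eq:cg} is the equation of the spacelike conformal geodesics \cite{Tod}, and we define spirals as before.

\begin{cor}\label{cor:lor}
Let $n\geq4$ and let $g$ have any signature with at least two spacelike directions, for instance the Lorentzian one. Any point becomes a stable limit point of a spacelike spiral after an arbitrarily $C^1$-small local change of $g$.
\end{cor}

\begin{proof}
Let $G$ consist of the positive definite planes. Lemmas \ref{lm:avg}, \ref{lm:exist} and \ref{lm:wave} are local in $G$, and they use positivity of the metric only on $\Pi$. Define $W_S$ by the same eigenvalues on coordinate bivectors. Then \eqref{eq:HS} still holds. If $n=4$ and $\Pi_0^\perp$ is Lorentzian, $I$ becomes the generator of boosts, and the eigenvalues are $\pm\frac{\mathrm i}2\pm\frac14$. So $W'$ exists in every case.

In the waves (b) and (c), change the sign of the term of $T$ containing $e_4$, respectively $e_3$, if that vector is timelike. Use real $t$ throughout. This gives Lemma \ref{lm:free}, except for the claim about $C(0)$. Starting from curvature $W'$ at the origin, the previous proof now gives a germ $g_0+O(|x|^2)$ with a stable spiral point. In normal coordinates it differs from $g$ by $O(|x|^2)$. Gluing it in with $\chi(x/r)$ changes $g$ by $O(r)$ in $C^1$.
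\end{proof}

\subsection{How many conformal geodesics spiral}

\begin{prop}\label{pr:null}
For $n=3$, the initial data of all spirals form a set of measure zero. For $n=4$, the same holds for the spirals to a given point, and more generally for the spirals to points of a given null set.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lm:basic} and Egorov's theorem, there is a compact set $\mathcal K$ of such data, of positive measure, on which $\gamma(s)$ converges uniformly and $\kappa(s)\to\infty$ uniformly. The limit points form a compact set $\mathcal N$, and the curves stay in a compact subset of $M$. By \eqref{eq:slow}, $d\rho^{-3}/ds$ is bounded for small $\rho$. Hence $\kappa(s)=O(s^{1/3})$ uniformly on $\mathcal K$.

Choose $s_0$ such that $\kappa(s)>\max_{\mathcal K}\kappa$ for all $s\geq s_0$ and all data in $\mathcal K$. The images $\mathcal K_j$ of $\mathcal K$ at the times $js_0$ are then disjoint, and they have equal measure. Let $U$ be a relatively compact neighbourhood of $\mathcal N$. For large $j$ the sets $\mathcal K_j,\dots,\mathcal K_{2j}$ lie over $U$. Since $a$ ranges over a space of dimension $n-1$,
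\[
j\operatorname{vol}\mathcal K\leq\mathrm{const}\cdot\operatorname{vol}(U)\,j^{(n-1)/3},
\]
with a constant independent of $U$. For $n=3$ this fails as $j\to\infty$. For $n=4$ it fails because $\operatorname{vol}(U)$ can be made arbitrarily small.
\end{proof}

To show that the bound $n\leq4$ is sharp we need two more facts about rest points.

\begin{lm}\label{lm:trace}
At every rest point with $n\geq4$ we have $\tr A+\tr K=(n-4)D$.
\end{lm}

\begin{proof}
The measure of Lemma \ref{lm:basic} is $\rho^{1-n}d\log\rho$ times a smooth measure on $\mathcal S$. So in the variables $(x,y,\text{phase},\log\rho)$, the flow in the time $\sigma$ preserves a density $\rho^{4-n}f$, where $f$ is smooth and positive up to $\rho=0$. Average the continuity equation over the phase. For the phase-independent part $X'$ of \eqref{eq:slow} this gives
\[
\operatorname{div}X'+X'\log\langle f\rangle+(4-n)D=O(\rho).
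\]
Evaluate this at $x=0$, $y=\ep b_1(0)$. There $\dot x$ and $\dot y$ are $O(\ep)$, so the second term is $O(\rho)$. The first term equals $\ep^{-1}\tr H+\tr A+\tr K+O(\ep)$, and $\tr H=0$ by \eqref{eq:ham}.
\end{proof}

\begin{lm}\label{lm:attract}
Let $(p,\Pi_0)$ be a simple rest point with $n\geq4$ and $D<0$, at which the Hessian of $w(p,\cdot)$ is positive definite. Suppose that the eigenvalues of $A$, and the diagonal entries $K_{jj}$ of $K$ in an eigenbasis of $H$, have negative real parts. Then $p$ is stably attracting.
\end{lm}

\begin{proof}
The hypotheses persist under perturbation, so it is enough to show that $p$ is attracting. We use \eqref{eq:eta} with $m=1$. The function $E=w(x,\eta)-w(x,0)$ is comparable to $|\eta|^2$ and is annihilated by $\Xi$. Its quadratic part $E_2$ at $x=0$ is invariant under $e^{tH}$. Hence the eigenvalues of $H$ are imaginary, and $E_2=\sum_j|\eta_j|^2$ for suitably normalized eigenvectors. By \eqref{eq:eta},
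\[
\dot E=Q(\eta)+O\left(|\eta|^2(|x|+|\eta|)+\ep\right),\qquad Q(\eta)=dE_2(K\eta).
\]
The eigenvalues are distinct. So the average of $Q$ along $e^{tH}$ is the negative definite form $\bar Q=2\sum_j\re K_{jj}|\eta_j|^2$, and there is a quadratic form $Q_1$ with $dQ_1(H\eta)=\bar Q-Q$. The derivative of $\mathcal E=E+\ep Q_1$ is then $\bar Q$ plus an error of the same size as above.

Choose a norm in $x$ that is strictly contracted by $e^{tA}$. Near $x=\eta=\ep=0$ we obtain, with positive constants $c_0,c_1$,
\[
\frac{d|x|^2}{d\sigma}\leq-c_0|x|^2+c_1(\mathcal E+\ep),\qquad
\dot{\mathcal E}\leq-c_0\mathcal E+c_1\ep,\qquad \dot\ep\leq-c_0\ep .
\]
For large $\lambda$, the function $|x|^2+\lambda\mathcal E+\lambda^2\ep$ therefore decays exponentially once it is small. So all solutions starting in a small sublevel set, with $\ep>0$ and any phase, converge to $p$. As in Lemma \ref{lm:exist}, they have infinite length.
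\end{proof}

\begin{prop}\label{pr:attract}
Let $n\geq5$. There is a polynomial metric near $0\in\mathbb R^n$ for which the origin is a stably attracting spiral point. Moreover, any point of any Riemannian $n$-manifold becomes stably attracting after an arbitrarily $C^1$-small local change of the metric.
\end{prop}

\begin{proof}
Start from $g_0$ plus a quadratic term with curvature $W_{\rm Id}$. Add the cubic waves
\[
(k,T)=(e_1,\,e_2\odot e_3),\qquad(e_2,\,e_1\odot e_3),\qquad\left(e_3,\,t(e_1\otimes e_1-e_2\otimes e_2)\right),
\]
all of which have $\nu=1/(n-2)<1$. By \eqref{eq:v}, their contributions to $8V(0,\Pi_0)$ are $(4\nu-1)e_3$, $-(4\nu-1)e_3$ and $0$. So $(0,\Pi_0)$ is a rest point for every $t$. By \eqref{eq:WT} and \eqref{eq:HS}, to first order in $(x,y)$,
\[
2\Xi_1=y_2+(1-\nu)x_1e_3,\qquad 2\Xi_2=-y_1-(1-\nu)x_2e_3 .
\]
The third wave does not enter here. Thus $\Pi(x)$ is given to first order by $y_1=-(1-\nu)x_2e_3$ and $y_2=-(1-\nu)x_1e_3$.

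For the third wave and the plane $\Pi_y$ we have $q=\sum_i(y_i\cdot e_3)e_i+O(|y|^2)$. By \eqref{eq:v}, this wave contributes
\[
2\nu t\left((y_2\cdot e_3)e_1+(y_1\cdot e_3)e_2\right)+O(|y|^2)
\]
to $8V$. By \eqref{eq:A}, $\tr A$ is an affine function of $t$ with slope $-\frac12\nu(1-\nu)\neq0$. On the other hand, $D$ does not depend on $t$.

We now make three choices. First, add quartic terms so that $D=-1$. Second, choose $t$ so that $\tr A=-(n-4)/2$. Third, put $\delta=(n-4)/(2n)>0$ and use Lemma \ref{lm:free} to set $A_{jl}=A_{jj}+\delta$ for all $l\neq j$. Each row of $A+\delta$ is then constant, so this matrix has rank at most one. Its trace is zero, so it is nilpotent, and all eigenvalues of $A$ equal $-\delta$. By Lemma \ref{lm:trace},
\[
\tr K=-(n-4)/2<0 .
\]

It remains to separate the eigenvalues of $H$. For a unit vector $f\in\Pi_0^\perp$, let $\bar K(f)$ be the trace of the diagonal block of $K$ on the plane spanned by $(f,0)$ and $(0,f)$. This defines a quadratic form on $\Pi_0^\perp$ with trace $\tr K$. Every quadratic form takes equal values on the vectors of some orthonormal basis: choose a unit vector on which it takes its mean value, and continue in the orthogonal complement. So there is an orthonormal basis $f_\alpha$ with all $\bar K(f_\alpha)<0$.

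Replace $W_{\rm Id}$ by $W_S$, where $S$ is diagonal in this basis, with distinct entries close to $1$. The point $(0,\Pi_0)$ is still a rest point. It is now simple, and the Hessian of $w$ is positive definite. The quantities $A$, $K$ and $D$ change only slightly. By \eqref{eq:HS}, each conjugate pair of eigenvectors of $H$ corresponds to the plane of $(f_\alpha,0)$ and $(0,f_\alpha)$ for some $\alpha$. Hence $2\re K_{jj}$ is close to $\bar K(f_\alpha)<0$, and Lemma \ref{lm:attract} applies.

The last claim follows by gluing in this germ, as in Corollary \ref{cor:lor}.
\end{proof}

\section{Summary and outlook}

In dimension $3$, the condition $\det Y\neq0$ excludes spirals, and for a generic metric the equations \eqref{eq:crit} locate all spiral points. In every dimension $n\geq3$ spirals occur for open sets of metrics. A set of conformal geodesics of positive measure can spiral to one point exactly when $n\geq5$.

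For $n\geq4$ our answer to Kami\'nski's questions is partial. We do not know whether metrics with spirals are $C^\infty$-dense. Proposition \ref{pr:dense} rules out an excluding invariant built continuously from $W$ and $C$ at the point, but not one that involves further derivatives. Both problems seem to require an understanding of the non-stationary orbits of the Hamiltonian system \eqref{eq:ham}. In indefinite signature we have proved only existence. A necessary condition there would also have to account for unbounded velocities and for planes that are not definite.

\begin{thebibliography}{99}

\bibitem{BE} T.~N. Bailey and M.~G. Eastwood, Conformal circles and parametrizations of curves in conformal manifolds, \emph{Proc. Amer. Math. Soc.} 108 (1990), 215--221.

\bibitem{FS} H. Friedrich and B.~G. Schmidt, Conformal geodesics in general relativity, \emph{Proc. Roy. Soc. London A} 414 (1987), 171--195.

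\bibitem{Tod} P. Tod, Some examples of the behaviour of conformal geodesics, \emph{J. Geom. Phys.} 62 (2012), 1778--1792, arXiv:1204.6151.

\bibitem{DT} M. Dunajski and P. Tod, Conformal geodesics on gravitational instantons, arXiv:1906.08375.

\bibitem{CDT} P. Cameron, M. Dunajski and P. Tod, Conformal geodesics cannot spiral, \emph{J. Differential Geom.} 128 (2024), 557--581.

\bibitem{CDTe} P. Cameron, M. Dunajski and P. Tod, Conformal geodesics cannot spiral -- Erratum, arXiv:2601.21201.

\bibitem{Kam} W. Kami\'nski, Spiraling conformal geodesics, arXiv:2509.00606.

\bibitem{Kru} M. Kruskal, Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic, \emph{J. Math. Phys.} 3 (1962), 806--828.

\bibitem{Waz} T. Wa\.zewski, Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires, \emph{Ann. Soc. Polon. Math.} 20 (1947), 279--313.

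\bibitem{AFGR} P. Angulo-Ardoy, D. Faraco, L. Guijarro and A. Ruiz, Obstructions to the existence of limiting Carleman weights, arXiv:1411.4887.

\bibitem{Mar} J. Martinet, Formes de contact sur les vari\'et\'es de dimension 3, in \emph{Proceedings of Liverpool Singularities Symposium II}, Lecture Notes in Math. 209, Springer, 1971, 142--163.

\end{thebibliography}

\end{document}
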